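\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Ein}{\operatorname{Ein}}
\newcommand{\up}{\Upsilon}
\newcommand{\ol}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\wh}{\widehat}

\title[Normal form for pseudo-Einstein contact forms]
{A short proof of the normal form theorem for pseudo-Einstein contact forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Hirachi's normal form theorem for pseudo-Einstein
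contact forms. Using the scalar curvature as a potential for the divergence
of the torsion, we obtain the normal form as the fixed point of a contraction
on ordinary power series, without parabolic normal coordinates or weights.
\end{abstract}
\maketitle

\section{Introduction}
Local computations in conformal and CR geometry usually start from the choice
of a scale that removes as much curvature as possible at a given point $p$.
In conformal geometry, Graham showed that the symmetrized covariant
derivatives of the Ricci tensor can all be made to vanish at $p$; see
\cite[\S5]{LP}. The reason is elementary. To leading order, the Ricci tensor
changes by an invertible linear function of the Hessian of the scale, so the
condition with $k$ indices fixes the Taylor coefficients of degree $k$.

Normal forms in CR geometry are traditionally organized by a weight, in which
the direction transverse to the contact distribution counts twice. This is so
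for Moser's normal form \cite{CM}, and for the analogue of Graham's
normalization that Jerison and Lee \cite{JL} obtained with their parabolic
normal coordinates. Hirachi \cite{H2} adapted the latter construction to
{\em pseudo-Einstein} contact forms, that is, those for which the tensors
\[
\Ein_{\alpha\ol\beta}=\Ric_{\alpha\ol\beta}-\frac1n\Scal\, h_{\alpha\ol\beta},
\qquad
\Ein_\alpha=\Scal_\alpha-inA_{\alpha\beta,}{}^{\beta}
\]
vanish. Here $h$ is the Levi form, and $\Ric$, $\Scal$ and $A$ are the Ricci
tensor, scalar curvature and torsion of the Tanaka-Webster connection. If the
two tensors vanish to infinite order at $p$, the contact form is called
{\em formally pseudo-Einstein} at $p$. Extend the torsion to a symmetric
tensor $A_{IJ}$, $I,J\in\{0,1,\dots,n\}$, by
\[
A_{\alpha0}=A_{0\alpha}=\frac{-i}{n+1}A_{\alpha\beta,}{}^{\beta},
\qquad
A_{00}=\frac{-1}{n(n+1)}A_{\alpha\beta,}{}^{\alpha\beta}.
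\]

\begin{mainthm}[Hirachi \cite{H2}]
Let $p$ be a point of a strictly pseudoconvex CR manifold $M$ of dimension
$2n+1\ge3$. Then $M$ has a contact form $\theta$ that is formally
pseudo-Einstein at $p$ and satisfies
\begin{equation}\label{normal}
\Scal(p)=0,\qquad A_{(I_1I_2,I_3\dots I_k)}(p)=0\quad\text{for all }k\ge2.
\end{equation}
The first jet of $\theta$ at $p$, which ranges over $\bR_+\times\bH^n$, can be
prescribed arbitrarily, and it determines all jets of $\theta$ at $p$.
\end{mainthm}

Here $\bH^n=\bC^n\times\bR$, and the first jet of $\theta=e^{2\up}\theta_0$ is
recorded, relative to a fixed contact form $\theta_0$, by
$(e^{\up(p)},\up_\alpha(p),\up_0(p))$.

The only earlier proof we know is that of \cite{H2}. It is an induction on the
weight. At each step one takes parabolic normal coordinates and a special
frame for the current contact form, solves for a weighted homogeneous
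polynomial by comparison with the Heisenberg group, and corrects this
polynomial to a CR holomorphic function. The estimates for the frame, for the
variation of the torsion and for the change of coordinates between steps come
from \cite[\S\S2--3]{JL}.

We show that none of this apparatus is needed, because the ordinary degree
works just as in Graham's argument. At first sight it should not, since
$A_{00}$ contains four derivatives of the scale. However, $\Ein_\alpha=0$ says
that $A_{\alpha0}$ is a constant multiple of $\Scal_\alpha$, and under a scaling
by $e^{f+\bar f}$ with $f$ CR holomorphic, the change of $\Scal$ involves only
first derivatives of $f$. So every component of $A_{IJ}$ is of second order in
$f$. We collect the tensors in \eqref{normal} into one power series $N$ and
find that, once $\Scal$ and $A_{\alpha\beta}$ vanish at $p$, the scaling changes
$N$ by $if$ plus terms of higher degree. Thus $f\mapsto f+iN$ is a contraction,
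which gives existence and uniqueness together.

The paper has three further sections. In \S2 we list the standard identities
for the Tanaka-Webster connection; these are the only facts of CR geometry
that we quote. In \S3 we describe all formal CR holomorphic functions and all
formally pseudo-Einstein contact forms. The theorem is proved in \S4.

\medskip
\noindent
{\em Notes.} The two lemmas of \S3 are known in substance, and we prove them
to keep the paper self-contained. The series in Lemma \ref{coordinates} is the
usual one for the formal Frobenius theorem (the Dixmier map of commutative
algebra); a truncated form of it is iterated in \cite[Lemma 3.2]{H2}.
Lemma \ref{scales} is the formal version of Lee's description of
pseudo-Einstein forms by closed sections of the canonical bundle
\cite[\S4]{L}; see \cite{H1} for $n=1$. The leading term in \eqref{hessian}
below was found in \cite[Lemma 4.2]{H2}, with an error measured by weight. The
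relation between $A_{\alpha0}$ and $\Scal_\alpha$ also appears in \cite{H2},
where it serves to draw consequences from the theorem. What is new here is its
use in the proof, and the resulting unweighted estimate in
Lemma \ref{variation}.

\medskip
\noindent
{\em Notations.} The indices $\alpha,\beta,\gamma$ take the values $1,\dots,n$
and $I,J,K$ take the values $0,1,\dots,n$. We sum over repeated indices, and
parentheses denote symmetrization. We write $u=O(k)$ if $u$ vanishes at $p$ to
order at least $k$ in the ordinary sense.

\section{Identities for the Tanaka-Webster connection}
Our conventions are those of \cite[\S2]{H2}. The formulas
\eqref{structure}--\eqref{laws} are standard; see \cite[\S2]{L} and
\cite[\S2]{GG}.

Contact forms are always taken to have positive Levi form. Given one,
$\theta$, let $W_0=T$ be its Reeb field, $W_\alpha$ a frame of $T^{1,0}$, and
$\theta^0=\theta$, $\theta^\alpha$, $\theta^{\ol\alpha}$ the coframe dual to
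$W_0$, $W_\alpha$, $W_{\ol\alpha}$. The connection is given by $\nabla T=0$ and
$\nabla W_\alpha=\omega_\alpha{}^\beta\otimes W_\beta$, where
\begin{equation}\label{structure}
\begin{gathered}
d\theta=ih_{\alpha\ol\beta}\,\theta^\alpha\wedge\theta^{\ol\beta},\qquad
\omega_{\alpha\ol\beta}+\omega_{\ol\beta\alpha}=dh_{\alpha\ol\beta},\\
d\theta^\beta=\theta^\alpha\wedge\omega_\alpha{}^\beta
+A^\beta{}_{\ol\alpha}\,\theta\wedge\theta^{\ol\alpha},\qquad
A_{\alpha\beta}=A_{\beta\alpha}.
\end{gathered}
\end{equation}
Indices are raised and lowered with $h$. Those following a comma, or attached
to a function, denote covariant derivatives. The trace of the curvature form is
\begin{equation}\label{ricci}
d\omega_\alpha{}^\alpha
=\Ric_{\alpha\ol\beta}\theta^\alpha\wedge\theta^{\ol\beta}
+\big(A_{\alpha\beta,}{}^{\beta}\theta^\alpha
-A_{\ol\alpha\ol\beta,}{}^{\ol\beta}\theta^{\ol\alpha}\big)\wedge\theta,
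\end{equation}
and every function $u$ satisfies
\begin{equation}\label{commute}
u_{\alpha\ol\beta}-u_{\ol\beta\alpha}=ih_{\alpha\ol\beta}u_0,
\qquad
u_{0\alpha}-u_{\alpha0}=A_{\alpha\beta}u^\beta .
\end{equation}

For $\wh\theta=e^{2\up}\theta$ we keep the frame $W_\alpha$, so that
$\wh\theta^\alpha=\theta^\alpha+2i\up^\alpha\theta$ and
$\wh h_{\alpha\ol\beta}=e^{2\up}h_{\alpha\ol\beta}$. Components of hatted tensors
refer to this coframe. The torsion, the scalar curvature and the divergence of
a tensor $\tau_\alpha$ transform by
\begin{equation}\label{laws}
\begin{aligned}
\wh A_{\alpha\beta}&=A_{\alpha\beta}+2i\up_{\alpha\beta}-4i\up_\alpha\up_\beta,\\
e^{2\up}\,\wh{\Scal}&=\Scal
-2(n+1)\big(\up_\alpha{}^\alpha+\up^\alpha{}_\alpha+2n\up_\alpha\up^\alpha\big),\\
e^{2\up}\,\wh\nabla^\alpha\tau_\alpha
&=\nabla^\alpha\tau_\alpha+2n\up^\alpha\tau_\alpha .
\end{aligned}
\end{equation}

Let $f$ be {\em CR holomorphic}, that is, $f_{\ol\alpha}=0$. Indices on $\bar f$
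denote derivatives of the function $\bar f$, so $\bar f_\alpha=0$. From
\eqref{commute} and its conjugate we get
\begin{equation}\label{CRcommute}
f_{\alpha\ol\beta}=ih_{\alpha\ol\beta}f_0,\quad
\bar f^{\beta}{}_{\alpha}=-i\delta_\alpha^\beta\bar f_0,\quad
\bar f_{0\alpha}=A_{\alpha\beta}\bar f^\beta,\quad
f_0{}^\alpha=A^{\alpha\beta}f_\beta .
\end{equation}
Put $S=-\Scal/(n(n+1))$. For $\wh\theta=e^{f+\bar f}\theta$, the first two laws
in \eqref{laws} become
\begin{align}
\wh A_{\alpha\beta}&=A_{\alpha\beta}+if_{\alpha\beta}-if_\alpha f_\beta,
\label{lawA}\\
e^{f+\bar f}\,\wh S&=S+if_0-i\bar f_0+f_\beta\bar f^\beta .
\label{lawS}
\end{align}
Finally, if $\Ein_\alpha=0$, the definition of $A_{IJ}$ reads
\begin{equation}\label{potential}
A_{\alpha0}=S_\alpha,\qquad A_{00}=-\frac in\nabla^\alpha A_{\alpha0}.
\end{equation}

\section{Formal CR coordinates and pseudo-Einstein contact forms}
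The theorem concerns only Taylor series at $p$, and by Borel's lemma every real
formal series $\up$ is the Taylor series of a smooth real function on $M$.
From now on, therefore, functions and tensors are formal power series at $p$,
and we drop the word ``formally''.

\begin{lem}\label{coordinates}
Given $\theta$ and $W_\alpha$, there are CR holomorphic functions
$w^0,\dots,w^n$ with $w^I=0$ and $dw^I=\theta^I$ at $p$, such that the ring of
CR holomorphic functions is $\bC[[w]]=\bC[[w^0,\dots,w^n]]$.
\end{lem}

\begin{proof}
Choose any functions $z^I$ with $z^I=0$ and $dz^I=\theta^I$ at $p$, and write
$\bar z=(\bar z^1,\dots,\bar z^n)$. Let $L_1,\dots,L_n$ be the frame of
$T^{0,1}$ with $L_\alpha\bar z^\beta=\delta_\alpha^\beta$. These fields commute,
since their brackets lie in $T^{0,1}$ and annihilate $\bar z$. Summing over
multi-indices $\mu=(\mu_1,\dots,\mu_n)$, set
\[
w^I=\sum_\mu\frac{(-\bar z)^\mu}{\mu!}\,L^\mu z^I .
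\]
The series for $L_\alpha w^I$ telescopes to $0$, and $w^I=z^I+O(2)$ because
$L_\alpha z^I(p)=0$. Hence the ring of all functions is $\bC[[w,\bar z]]$, and
$L_\alpha$ acts on it as $\pa/\pa\bar z^\alpha$.
\end{proof}

\begin{lem}\label{scales}
There is a contact form $\theta_0$ such that the pseudo-Einstein contact forms
are exactly the forms $e^{f+\bar f}\theta_0$ with $f$ CR holomorphic.
\end{lem}

\begin{proof}
Fix $w^I$ as in Lemma \ref{coordinates}. For an arbitrary contact form $\theta$,
take a frame with $h_{\alpha\ol\beta}=\delta_{\alpha\ol\beta}$, and define a
function $g$ and a purely imaginary one-form $\varphi$ by
\[
\theta^0\wedge\dots\wedge\theta^n=e^g\,dw^0\wedge\dots\wedge dw^n,
\qquad
\varphi=\omega_\alpha{}^\alpha+\frac in\Scal\,\theta .
\]
Differentiating the first equation with \eqref{structure}, we get
$(dg+\omega_\alpha{}^\alpha)\wedge\theta^0\wedge\dots\wedge\theta^n=0$. So
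$dg+\varphi$ annihilates $T^{0,1}$. By \eqref{ricci},
\[
d\varphi=\Ein_{\alpha\ol\beta}\theta^\alpha\wedge\theta^{\ol\beta}
+\frac in\big(\Ein_\alpha\theta^\alpha
+\ol{\Ein_\alpha}\,\theta^{\ol\alpha}\big)\wedge\theta .
\]
If $\theta$ is pseudo-Einstein, then $\varphi=i\,dv$ with $v$ real by the
Poincar\'e lemma, and so $g+iv$ is CR holomorphic. Conversely, suppose that
$g+iv$ is CR holomorphic for some real $v$. Then $\varphi-i\,dv$ is imaginary
and annihilates $T^{0,1}$, so it equals $iu\theta$ for a function $u$. Applying
$d$ gives $\Ein_{\alpha\ol\beta}=-uh_{\alpha\ol\beta}$. The left side is
trace-free, so $u=0$ and $d\varphi=0$.

Thus $\theta$ is pseudo-Einstein if and only if $\Re g$ is the real part of a CR
holomorphic function. Replacing $\theta$ and $W_\alpha$ by $e^{2\up}\theta$ and
$e^{-\up}W_\alpha$ adds $(n+2)\up$ to $g$. We may therefore take for $\theta_0$
the contact form with $\Re g=0$.
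\end{proof}

\section{Proof of the theorem}
Call a contact form {\em reduced} if it is pseudo-Einstein and $S$ and
$A_{\alpha\beta}$ vanish at $p$. Any form as in the theorem is reduced.

There is a reduced form with any given first jet. Indeed, take $w^I$ as in
Lemma \ref{coordinates} for $\theta_0$, and consider $e^{f+\bar f}\theta_0$ with
\[
f=c+a_Iw^I+a_{\alpha\beta}w^\alpha w^\beta,\qquad c\in\bR .
\]
Its first jet is $(e^c,a_\alpha/2,\Re a_0)$, which can be prescribed. By
\eqref{lawS} we can then choose $\Im a_0$ to make $\wh S(p)=0$, and by
\eqref{lawA} we can choose $a_{\alpha\beta}$ to make $\wh A_{\alpha\beta}(p)=0$.

Call the resulting form $\theta_1$, and from now on let $w^I$ be as in
Lemma \ref{coordinates} for $\theta_1$. Let $X\subset\bC[[w]]$ be the space of
series in which the monomials $1$, $w^I$ and $w^\alpha w^\beta$ do not occur. The
reduced forms with the same first jet as $\theta_1$ are exactly
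\[
\theta[f]=e^{f+\bar f}\theta_1,\qquad f\in X .
\]
To see this, use Lemma \ref{scales} to write a pseudo-Einstein form as
$e^{f+\bar f}\theta_1$ with $f\in\bC[[w]]$ and $f(p)$ real. The first jets agree
if and only if $f$, $f_\alpha$ and $\Re f_0$ vanish at $p$. In that case, by
\eqref{lawS} and \eqref{lawA}, the form is reduced if and only if $\Im f_0$ and
$f_{\alpha\beta}$ also vanish at $p$.

All the forms $\theta[f]$ have the same coframe $\theta^I=dw^I$ at $p$. Using
the torsion and the connection of $\theta[f]$, define
\[
N(f)=\sum_{l\ge2}\frac1{l!}\,A_{I_1I_2,I_3\dots I_l}(p)\,w^{I_1}\cdots w^{I_l}.
\]
This series lies in $X$ because $A_{\alpha\beta}(p)=0$, and it vanishes if and
only if $\theta[f]$ satisfies \eqref{normal}. We must therefore show that
$N\colon X\to X$ has exactly one zero.

\begin{lem}\label{variation}
If $f,g\in X$ and $f=O(k)$ with $k\ge2$, then
\[
N(g+f)=N(g)+if+O(k+1).
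\]
\end{lem}

\begin{proof}
Write $\theta=\theta[g]$ and $\wh\theta=\theta[g+f]=e^{f+\bar f}\theta$; both are
reduced. We first show that
\begin{equation}\label{hessian}
\wh A_{IJ}=A_{IJ}+iW_JW_If+O(k-1).
\end{equation}
First derivatives of $f$ and $\bar f$ are $O(k-1)$, so we need not distinguish
here between $W_JW_If$, $f_{IJ}$ and $f_{JI}$. The case $IJ=\alpha\beta$ follows
from \eqref{lawA}. Since $\wh S(p)=0$, \eqref{lawS} gives
\[
\wh S=S+if_0-i\bar f_0+f_\beta\bar f^\beta+O(k+1).
\]
Apply $W_\alpha$ and use \eqref{potential} and \eqref{CRcommute}. As
$A_{\alpha\beta}$, $f_{\beta\alpha}$ and $f_\alpha$ vanish at $p$, we find
\begin{align*}
\wh A_{\alpha0}
&=A_{\alpha0}+if_{0\alpha}+(f_{\beta\alpha}-iA_{\alpha\beta})\bar f^\beta
-if_\alpha\bar f_0+O(k)\\
&=A_{\alpha0}+if_{0\alpha}+O(k).
\end{align*}
This is the case $IJ=\alpha0$ with one order to spare, so we can take its
divergence. By \eqref{laws}, the divergences for $\wh\theta$ and $\theta$ differ
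by $O(k-1)$. Hence \eqref{potential} gives
\[
\wh A_{00}=A_{00}+\frac1nf_{0\alpha}{}^\alpha+O(k-1).
\]
Here $f_{0\alpha}{}^\alpha=i\,nf_{00}+f_0{}^\alpha{}_\alpha$ by \eqref{commute},
and the last term is $O(k-1)$ because
$f_0{}^\alpha=A^{\alpha\beta}f_\beta=O(k)$. This proves \eqref{hessian}.

We now differentiate \eqref{hessian}. The coframes, frames and Levi forms of
$\wh\theta$ and $\theta$ agree modulo $O(k-1)$. By \eqref{structure}, the
connection forms are determined algebraically by these and their first
derivatives, so they agree modulo $O(k-2)$. Thus $\wh\nabla_K-\nabla_K$, as an
operator on arrays of components, has coefficients that are $O(k-2)$. We claim
that
\begin{equation}\label{higher}
\wh A_{I_1I_2,I_3\dots I_l}-A_{I_1I_2,I_3\dots I_l}
=iW_{I_l}\cdots W_{I_1}f+O(k-l+1)
\end{equation}
for $2\le l\le k$. The case $l=2$ is \eqref{hessian}. If \eqref{higher} holds
for some $l<k$, then its left side $D$ is $O(k-l)$. The left side for $l+1$,
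with $I_{l+1}=K$, is
\[
\nabla_KD+(\wh\nabla_K-\nabla_K)\wh A_{I_1I_2,I_3\dots I_l}=W_KD+O(k-l),
\]
which proves the claim by induction.

At $p$, the right side of \eqref{higher} is zero for $l<k$. For $l=k$ it is
$i\,\pa^kf/\pa w^{I_1}\cdots\pa w^{I_k}(0)$, since $f=O(k)$ and
$W_Iw^J(p)=\delta_I^J$. The lemma follows.
\end{proof}

The space $X$ is complete for the distance $2^{-\operatorname{ord}(f-g)}$, where
$\operatorname{ord}$ is the order of vanishing at $p$. Define
$\Phi\colon X\to X$ by
\[
\Phi(f)=f+iN(f).
\]
By Lemma \ref{variation}, $f-g=O(k)$ implies $\Phi(f)-\Phi(g)=O(k+1)$. So $\Phi$
is a contraction and has exactly one fixed point. Equivalently, $N$ has exactly
one zero, and the theorem is proved. \qed

\begin{rem}
If $M$ is embedded in $\bC^{n+1}$ near $p$, we can take the $w^I$ to be
restrictions of complex affine functions, and the proof of Lemma \ref{scales}
applies to smooth germs. Truncating the fixed point at degree $m\ge2$ then gives
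a contact form that is pseudo-Einstein on a neighborhood of $p$ and, by
Lemma \ref{variation}, satisfies \eqref{normal} for $k\le m$.
\end{rem}

\begin{thebibliography}{CM}

\bibitem[CM]{CM}
S.~S. Chern and J.~K. Moser,
{\em Real hypersurfaces in complex manifolds},
Acta Math. {\bf 133} (1974), 219--271.

\bibitem[GG]{GG}
A.~R. Gover and C.~R. Graham,
{\em CR invariant powers of the sub-Laplacian},
J. Reine Angew. Math. {\bf 583} (2005), 1--27; arXiv:math/0301092.

\bibitem[H1]{H1}
K. Hirachi,
{\em Scalar pseudo-hermitian invariants and the Szeg\H{o} kernel on
three-dimensional CR manifolds},
Complex Geometry (Osaka, 1990), Lecture Notes in Pure and Appl. Math.
{\bf 143}, Dekker, 1993, 67--76.

\bibitem[H2]{H2}
K. Hirachi,
{\em Normal form for pseudo-Einstein contact forms and intrinsic CR normal
coordinates}, arXiv:2112.08079 (2021).

\bibitem[JL]{JL}
D. Jerison and J.~M. Lee,
{\em Intrinsic CR normal coordinates and the CR Yamabe problem},
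J. Differential Geom. {\bf 29} (1989), 303--343.

\bibitem[L]{L}
J.~M. Lee,
{\em Pseudo-Einstein structures on CR manifolds},
Amer. J. Math. {\bf 110} (1988), 157--178.

\bibitem[LP]{LP}
J.~M. Lee and T.~H. Parker,
{\em The Yamabe problem},
Bull. Amer. Math. Soc. (N.S.) {\bf 17} (1987), 37--91.

\end{thebibliography}
\end{document}
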